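\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\maj}{\mathrm{maj}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
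\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}[rem]{Example}

\title{Coinvariant algebras and free loop spaces: flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In \cite{bg2,bg}, Burfitt and Grbi\'c study the cohomology of the free loop space of a complete flag manifold $G/T$ and compute it in small rank. We solve the rational form of this problem for $G=U(n)$, $Sp(n)$ and $SO(2n+1)$ and every $n$. We present the Chas--Sullivan algebra by generators and relations, describe the cohomology ring, and express the Betti numbers through descents and major indices. We also show that the integral homology has no $p$-torsion for $p>n$. The proof extends a rank computation of Ma, for two Vandermonde matrices over the coinvariant algebra, to their exterior and symmetric powers.
\end{abstract}
\maketitle

\section{Introduction}
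The free loop space $LM$ of a closed manifold $M$ is the space of maps $S^1\to M$. Its homology was first studied for the sake of closed geodesics. A simply connected $M$ has infinitely many of them when the Betti numbers of $LM$ are unbounded \cite{gm}, and this happens whenever $H^*(M;\Q)$ needs at least two generators \cite{vs}. Chas and Sullivan \cite{cs} later found a graded commutative product on the shifted homology $\mathbb H_*(LM)=H_{*+\dim M}(LM)$.

Both this product and the cup product have descriptions in Hochschild theory. For a formal manifold they depend only on the cohomology ring.
\begin{thm}\label{loops}
\cite{vs,jones,cj,fmt,ftv} Let $M$ be a simply connected closed manifold which is formal over $\Q$, and let $R=H^*(M;\Q)$. There are isomorphisms of graded algebras
\[H^*(LM;\Q)\cong \HH_*(R),\qquad \mathbb H_*(LM;\Q)\cong \HH^*(R).\]
A class in $\HH_j$ of internal degree $e$ has degree $e-j$, and a class in $\HH^j$ of internal degree $e$ has degree $-e-j$.
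\end{thm}
We are concerned with the flag manifold $G/T$ of a compact connected Lie group. It is formal, and its cohomology is the coinvariant algebra of the Weyl group. Theorem \ref{loops} therefore provides an explicit complex, but the homology of that complex has been hard to determine.
\begin{prob}\label{problem}
Compute the cohomology ring and the Chas--Sullivan algebra of $L(G/T)$.
\end{prob}
The closest earlier results are the following.
\begin{itemize}
\item Burfitt and Grbi\'c computed the integral cohomology for the simple groups of rank two \cite{bg2} and for $SU(4)$ \cite{bg}.
\item Among partial flag manifolds, Ziller \cite{ziller} treated the symmetric spaces by Morse theory, and Cohen, Jones and Yan \cite{cjy} found the Chas--Sullivan algebra of projective space.
\item Briggs \cite{briggs} computed $\HH_1$ and $\HH^1$ of the coinvariant algebra of a well-generated reflection group. The algebra of K\"ahler forms, known as the superspace coinvariant ring, is a summand of $\HH_*$. Its character is known for the groups $G(r,1,n)$ \cite{rw,mrw,bhat,br,bcjlr}.
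\end{itemize}
To our knowledge, even the rational Betti numbers of $L(U(n)/T)$ have not been determined for general $n$.

Fix $r\geq1$ and $n\geq 2$. Let $S=\kk[x_1,\dots,x_n]$ and let $\Rc$ be the coinvariant algebra of $W=G(r,1,n)$. Define
\begin{equation}\label{defA}
\Ac=\frac{\Rc[a_1,\dots,a_n]\otimes\wedge(b_1,\dots,b_n)}{\big(\sum_l x_i^{rl-1}a_l,\ \ \sum_l x_i^{rl-1}b_l\ :\ 1\leq i\leq n\big)}.
\end{equation}
Dually, let $\Jc\subset \Rc[u_1,\dots,u_n]\otimes\wedge(v_1,\dots,v_n)$ be the subalgebra killed by the $2n$ derivations
\begin{equation}\label{defJ}
\sum_l x_i^{rl-1}\frac{\partial}{\partial u_l},\qquad \sum_l x_i^{rl-1}\frac{\partial}{\partial v_l}\qquad(1\leq i\leq n).
\end{equation}
The group $W$ acts on both algebras through $\Rc$.
\begin{thm}\label{main}(Theorem \ref{thm})
Let $\kk$ be a field in which $r\cdot n!\neq0$ and which contains a primitive $r$-th root of unity. Then $\HH^*(\Rc)\cong\Ac$ as algebras, with $a_l\in\HH^2$ and $b_l\in\HH^1$.
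\end{thm}
\begin{thm}\label{top}(Section \ref{sectiontop})
Let $G=U(n)$ and $r=1$, or let $G=Sp(n)$ or $SO(2n+1)$ and $r=2$. Take $\kk=\Q$. Let $K\supset T$ be a closed connected subgroup of $G$ with Weyl group $W_K$.
\begin{enumerate}[(a)]
\item $\mathbb H_*(L(G/T);\Q)\cong\Ac$ as graded algebras, where $|x_i|=-2$, $|a_l|=2rl-2$ and $|b_l|=-1-2r(n-l)$.
\item $H^*(L(G/K);\Q)\cong\Jc^{W_K}$ as graded algebras, where $|x_i|=2$, $|u_l|=2rl-2$ and $|v_l|=-1-2r(n-l)$.
\item Define polynomials $E_d^K(q)$ by
\[\sum_{j\geq0}s^j\,\mathrm{Hilb}\Big(\big(S/(x_1^{rj+1},\dots,x_n^{rj+1})\big)^{W_K};q\Big)=\frac{\sum_{d=0}^n s^dE_d^K(q)}{\prod_{i=0}^n(1-sq^{ri})}.\]
Then the Poincar\'e series of $L(G/K)$ is
\[\sum_{d}E_d^K(\tau^2)\prod_{i=1}^d\frac{1+\tau^{-1-2r(i-1)}}{1-\tau^{2r(n+1-i)-2}}.\]
When $r=1$ we have $E_n^K=0$, and the term $d=n$ is omitted.
\item $H_*(L(G/T);\Z)$ has no $p$-torsion for any prime $p>n$.
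\end{enumerate}
\end{thm}
For the manifold of complete flags in $\mathbb C^n$, part (c) reads
\begin{equation}\label{typeA}
\sum_i\dim H^i(L(U(n)/T);\Q)\,\tau^i=\sum_{w\in S_n}\tau^{2\maj(w)}\prod_{i=1}^{\des(w)}\frac{1+\tau^{1-2i}}{1-\tau^{2(n-i)}}.
\end{equation}
\begin{rem}
Theorem \ref{top} settles Problem \ref{problem} over $\Q$ in types $A$, $B$ and $C$. It does not cover type $D$ or the exceptional groups, and it does not determine the torsion at primes $p\leq n$.
\end{rem}

\subsection{Proof strategy}
The method comes from Ma's comparison of two filtrations on a representation of the rational Cherednik algebra \cite[\S6]{ma}. Let $\af\subset S$ be the ideal generated by the invariants of positive degree. Ma observes that the Dunkl operators act on $\af/\af^2$ through a Vandermonde matrix over $\Rc$, and pairs this matrix with a second one of the same shape. Their product is zero, which bounds the ranks on one side. A dimension count bounds them on the other side, so the image of one matrix is the kernel of the other.

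On the whole of $\mathrm{gr}_\af S=\Rc[u_1,\dots,u_n]$, the leading terms of the Dunkl operators are the derivations in the $u_l$ displayed in (\ref{defJ}). Their Koszul complex is the Hochschild complex of $\Rc$. Thus Ma's exactness statement contains the first nontrivial case of Problem \ref{problem}, and we need its analogue for all exterior and symmetric powers.

In Section \ref{sectionmatrices} we introduce the two matrices $A$ and $B$, and filter $\Rc$ by the ideals of minors of $B$. Cramer's rule then bounds $\Ac$ from above. In Section \ref{sectionkernel} we show that the columns of $A$ generate the joint kernel of the contractions with the columns of $B$.

In Section \ref{sectionrank} we run the two-sided rank estimate at every step of the filtration. This produces a basis of the exterior algebra over $\Rc$ in which the Hochschild differential is triangular. We read off the cohomology in Section \ref{sectionfinish} and translate it into topology in Section \ref{sectiontop}.

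\subsection{Remarks}
The vanishing products in Lemma \ref{products} occur in \cite{briggs} and, for $r=1$, in \cite{ma}. In characteristic zero, Proposition \ref{generation} is the operator theorem conjectured by Swanson and Wallach \cite{sw} and proved in \cite{rw,bhat,br}. We give a separate proof because we also need it in positive characteristic.

Standing conventions are marked with $\spadesuit$.

\section{Coinvariant algebras and Hochschild cohomology}
\subsection{Coinvariant algebras}
$\spadesuit$ The field $\kk$ is as in Theorem \ref{main}. In particular $|W|=r^nn!$ is invertible, and so is $2$. We write $[k]=\{1,\dots,k\}$, and a product indexed by a set is taken in increasing order.

Put
\[X_i=x_i^r,\qquad p_l=\sum_iX_i^l,\qquad f_l=\frac{p_l}{rl}\quad(l\in[n]).\]
By Newton's identities $S^W=\kk[p_1,\dots,p_n]$. Hence $\af=(f_1,\dots,f_n)$, and $\af$ contains every symmetric polynomial in the $X_i$ without constant term.

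The algebra $\Rc=S/\af$ is a complete intersection of dimension $|W|$. Let $\mf$ be its maximal ideal and $\Sigma$ its one-dimensional socle. Since $\Rc$ is Gorenstein, the functor $\Hom_\Rc(-,\Rc)$ is exact, and
\begin{equation}\label{gorenstein}
\Hom_\Rc(V,\Rc)\cong V^*\otimes\Sigma,\qquad \dim\Ann(I)=|W|-\dim I
\end{equation}
for a finite-dimensional graded module $V$ and an ideal $I$. The first isomorphism is natural in $V$ and compatible with $W$.

\subsection{The Hochschild complexes}
\begin{thm}\label{ci}
\cite{wolff,bro} Let $R=\kk[y_1,\dots,y_n]/(F_1,\dots,F_n)$, where the $F_l$ form a regular sequence. Let $K(R)=R[a_1,\dots,a_n]\otimes\wedge(\partial_1,\dots,\partial_n)$, with $\partial_i$ in degree $1$ and $a_l$ in degree $2$. Give it the $R[a]$-linear derivation $D$ defined by $D\partial_i=\sum_l(\partial F_l/\partial y_i)a_l$.
\begin{enumerate}[(i)]
\item $\HH^*(R)$ is the cohomology of $K(R)$. The algebra $\HH_*(R)$ is the homology of the graded $R$-dual
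\[C(R)=R\otimes\wedge(dy_1,\dots,dy_n)\otimes\kk\langle u_1,\dots,u_n\rangle,\qquad u_l\mapsto dF_l,\]
where $\kk\langle u\rangle$ is the divided power algebra.
\item The cup product on $\HH^*(R)$ is induced by a Clifford multiplication on $K(R)$. For this multiplication $R[a]$ is central, the basis element $\partial_J$ is the ordered product of its factors, and the elements $\partial_i^2$ and $\partial_i\partial_j+\partial_j\partial_i$ lie in $\sum_lRa_l$.
\end{enumerate}
If the $F_l$ are weighted homogeneous, these identifications respect the internal grading.
\end{thm}
We write $\Kc=K(\Rc)$ and $\Cc=C(\Rc)$, formed with the equations $f_l$, and we put $\theta_i=dx_i$. The group $W$ acts on both complexes, fixing the $a_l$ and the $u_l$.

Let $\M=\bigoplus_d\M^d$ be the exterior algebra of the free $\Rc$-module on $\partial_1,\dots,\partial_n$. Let $\beta_l$ be contraction with $df_l$, that is, the odd $\Rc$-linear derivation of $\M$ with $\beta_l(\partial_i)=x_i^{rl-1}$. Then
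\[\Kc=\M[a_1,\dots,a_n],\qquad D=\sum_la_l\beta_l.\]
$\spadesuit$ Unless the cup product is named, products in $\M$ and $\Kc$ are exterior products.

\section{Two matrices and the filtration by minors}\label{sectionmatrices}
\subsection{The matrices $A$ and $B$}
Define $n\times n$ matrices by
\[A_{il}=x_iX_i^{l-1},\qquad B_{il}=x_i^{r-1}X_i^{l-1}.\]
Thus $\beta_l$ is contraction with the $l$-th column of $B$. Put $\eta_l=\sum_iA_{il}\partial_i\in\M^1$, and use the same symbol for multiplication by this element. Both $\beta_l$ and $\eta_l$ commute with $W$.
\begin{lem}\label{products}
In $\Rc$ we have $X_i^n=0$ and
\[\sum_{i=1}^nB_{il}A_{im}=0,\qquad \sum_{l=1}^nB_{il}A_{j,n+1-l}=0.\]
\end{lem}
\begin{proof}
The first sum is $p_{l+m-1}$. The second is $x_i^{r-1}x_j\sum_lX_i^{l-1}X_j^{n-l}$.

In $\Rc[[z]]$ we have $\prod_m(1-X_mz)=1$. So $(1-X_iz)^{-1}$ is a polynomial of degree less than $n$, and $X_i^n=0$. This also settles the case $i=j$. If $i\neq j$, then $(1-X_iz)^{-1}(1-X_jz)^{-1}$ is a polynomial of degree at most $n-2$. Its coefficient of $z^{n-1}$ is $\sum_lX_i^{l-1}X_j^{n-l}$, which therefore vanishes.
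\end{proof}
The first identity says that $\beta_l(\eta_m)=0$. Consequently \emph{the $2n$ operators $\beta_l,\eta_m$ on $\M$ anticommute and square to zero}. The second identity says that
\begin{equation}\label{etarelation}
\sum_lB_{il}\,\eta_{n+1-l}=0\qquad(i\in[n]).
\end{equation}
\begin{lem}\label{reduction}
Let $J\subset[n]$ have $k$ elements, and restrict $B$ to the rows in $J$. Then every column is an $S$-linear combination of the first $k$ columns. The same holds for $A$. In particular
\begin{equation}\label{reduce}
\beta_l\M^k\subset\sum_{m\leq k}\beta_m\M^k,\qquad \eta_l\M^k\subset\sum_{m\leq n-k}\eta_m\M^k.
\end{equation}
\end{lem}
\begin{proof}
Divide $z^{l-1}$ by the monic polynomial $\prod_{j\in J}(z-X_j)$, and evaluate the remainder at $X_i$ for $i\in J$. This proves the first two statements. For (\ref{reduce}), note that $\beta_l\partial_J$ involves only the rows of $B$ in $J$, while $\eta_l\partial_J$ involves only the rows of $A$ outside $J$.
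\end{proof}

\subsection{The filtration by minors}
Let $I_k\subset\Rc$ be the ideal of $k\times k$ minors of $B$. We obtain a chain of graded $W$-stable ideals and its quotients
\[\Rc=I_0\supset I_1\supset\dots\supset I_n\supset I_{n+1}=0,\qquad U_k=I_k/I_{k+1}.\]
By Lemma \ref{reduction}, $I_k$ is generated by the minors $\det B_{J,[k]}$ in the first $k$ columns.
\begin{lem}\label{cramer}
Let $w_1,\dots,w_n$ be elements of an $\Rc$-module with $\sum_lB_{il}w_l=0$ for all $i$. Then $I_kw_j\subset\sum_{l>k}I_kw_l$ for all $j$ and $k$.
\end{lem}
\begin{proof}
We may assume $j\leq k$. Apply Cramer's rule to the equations indexed by a $k$-element set $J$. It expresses $\det(B_{J,[k]})\,w_j$ as a combination of $w_{k+1},\dots,w_n$ whose coefficients are $k\times k$ minors of $B$, up to sign.
\end{proof}
Grade $\Ac$ by placing $\Rc$ in degree $0$, the $b_l$ in degree $1$ and the $a_l$ in degree $2$.
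\begin{coro}\label{upper}
Coefficient by coefficient, we have
\[\sum_j\dim\Ac^j\,\tau^j\leq\sum_{k=0}^n\dim U_k\cdot\Big(\frac{1+\tau}{1-\tau^2}\Big)^{n-k}.\]
\end{coro}
\begin{proof}
Lemma \ref{cramer} applies to the $a_l$ and to the $b_l$. Applying it to one factor at a time, we see that $I_k\Ac$ is spanned by elements of $I_k$ times monomials in the variables of index greater than $k$. So $I_k\Ac/I_{k+1}\Ac$ is a quotient of $U_k\otimes\kk[a_{k+1},\dots,a_n]\otimes\wedge(b_{k+1},\dots,b_n)$.
\end{proof}

\section{The joint kernel of the contractions}\label{sectionkernel}
Let $Z=\bigcap_l\ker\beta_l\subset\M$ and $Z^d=Z\cap\M^d$. This is a subalgebra containing $\Rc$ and the $\eta_l$.
\begin{prop}\label{generation}
The $\Rc$-module $Z^d$ is generated by the elements $\eta_T$ with $T\subset[n]$ and $|T|=d$.
\end{prop}
The case $d=0$ is clear. $\spadesuit$ For the rest of this section $1\leq d\leq n$ and $k=n-d$.

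\subsection{A determinantal module}
Let $\Omega^\bullet=S\otimes\wedge(\theta_1,\dots,\theta_n)$ and $\omega_l=df_l=\sum_iB_{il}\theta_i$. Put
\[N=\Omega^d\Big/\sum_{l=1}^{n}\omega_l\Omega^{d-1},\qquad \overline N=N/\af N.\]
Since $\beta_l$ is the transpose of multiplication by $\omega_l$, we have $Z^d=\Hom_\Rc(\overline N,\Rc)$. The product of $\omega_l$ with a basis element of $\Omega^{d-1}$ involves only $k+1$ rows of $B$. By Lemma \ref{reduction}, the relations with $l\leq k+1$ therefore suffice to define $N$.
\begin{lem}\label{parameters}
We have $\af N=(p_1,\dots,p_k)N$.
\end{lem}
\begin{proof}
Let $|I|=d$ and write $P(z)=\prod_{j\notin I}(z-X_j)=z^k+c_1z^{k-1}+\dots+c_k$. The form $\varpi=\sum_mx_m^{r-1}P(X_m)\theta_m$ is an $S$-linear combination of $\omega_1,\dots,\omega_{k+1}$, and it involves only indices $m\in I$. For $i\in I$ we get
\[\varpi\,\theta_{I\setminus\{i\}}=\pm x_i^{r-1}P(X_i)\theta_I.\]
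So $x_i^{r-1}P(X_i)\theta_I=0$ in $N$ for $i\in I$, and the same holds trivially for $i\notin I$. Multiply by $x_iX_i^{l-1}$ and sum over $i$. This gives
\[(p_{l+k}+c_1p_{l+k-1}+\dots+c_kp_l)\,\theta_I=0\qquad(l\geq1).\]
Hence $p_{l+k}N\subset(p_l,\dots,p_{l+k-1})N$, and the lemma follows by induction on $l$.
\end{proof}
\begin{lem}\label{invariantgenerators}
The $\Rc$-module $Z^d$ is generated by its $W$-invariants.
\end{lem}
\begin{proof}
We may assume $N\neq0$. By Lemma \ref{parameters}, $N/(p_1,\dots,p_k)N=\overline N$ has finite length. So the support of $N$ has dimension at most $k$, that is, codimension at least $d$.

Let $F=\kk^{k+1}$ with the trivial action of $W$, and let $\phi:F\otimes S\to\Omega^1$ send the basis of $F$ to $\omega_1,\dots,\omega_{k+1}$. Writing $F^{(j)}$ for the divided powers of $F$, form the complex
\begin{equation}\label{EN}
0\to F^{(d)}\otimes S\to F^{(d-1)}\otimes\Omega^1\to\dots\to F\otimes\Omega^{d-1}\to\Omega^d\to0.
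\end{equation}
It belongs to the Eagon--Northcott family \cite[\S A2.6]{eisenbud}, and its last cokernel is $N=\wedge^d\,\mathrm{coker}\,\phi$.

At a prime outside the support of $N$, the module $\mathrm{coker}\,\phi$ is generated by $d-1=n-(k+1)$ elements. There $\phi$ is split injective with free cokernel of rank $d-1$, and (\ref{EN}) is exact. So (\ref{EN}) is a complex of free modules of length $d$ whose homology is supported in codimension at least $d$. By the acyclicity lemma \cite[Lemme 1.8]{ps}, it is a resolution of $N$. It follows that $N$ has depth at least $k$. Thus $N$ is Cohen--Macaulay of dimension $k$, and the system of parameters $p_1,\dots,p_k$ is $N$-regular.

Tensor (\ref{EN}) with the Koszul complex on $p_1,\dots,p_k$. The result is a $W$-equivariant free resolution of $\overline N$ of length $n$, with last term $F^{(d)}\otimes S$. Hence $W$ acts trivially on $\Tor^S_n(\overline N,\kk)$. It also acts trivially on $\Tor_n^S(\Rc,\kk)$. For a graded module $V$ of finite length, $\Tor_n^S(V,\kk)=\soc(V)\otimes\wedge^nS_1$. We conclude that $\soc(\overline N)$ is a sum of copies of the character $\Sigma$.

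By (\ref{gorenstein}), $Z^d/\mf Z^d\cong\soc(\overline N)^*\otimes\Sigma$, so $W$ acts trivially on this space. Since $|W|$ is invertible, a basis lifts to invariants of $Z^d$. These generate $Z^d$ by Nakayama's lemma.
\end{proof}

\subsection{Invariant polyvector fields}
The next lemma is a form of Solomon's theorem \cite{solomon}.
\begin{lem}\label{solomon}
The space $Z^W$ is spanned by the elements $\eta_T$, $T\subset[n]$.
\end{lem}
\begin{proof}
Every element of $\M^W$ lifts to an invariant of $S\otimes\wedge(\partial)$. The invariants of the diagonal subgroup of $W$ form the algebra $\kk[X_1,\dots,X_n]\otimes\wedge(\vartheta_1,\dots,\vartheta_n)$, where $\vartheta_i=x_i\partial_i$ if $r\geq2$ and $\vartheta_i=\partial_i$ if $r=1$.

For nonconstant monomials $m_1,\dots,m_s$ in one pair of variables $X,\vartheta$, put
\[\langle m_1,\dots,m_s\rangle=\sum m_1(X_{i_1},\vartheta_{i_1})\cdots m_s(X_{i_s},\vartheta_{i_s}),\]
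summed over distinct indices $i_1,\dots,i_s$. These sums span the $S_n$-invariants because $n!\neq0$. The product $\langle m_1\rangle\cdots\langle m_s\rangle$ differs from $\langle m_1,\dots,m_s\rangle$ by sums with fewer entries. So the elements $\langle m\rangle$ generate the invariants.

Since $p_l=0$ and $X_i^n=0$ in $\Rc$, the algebra $\M^W$ is generated by $\eta_1,\dots,\eta_n$, together with $\eta_0=\sum_i\partial_i$ when $r=1$. This finishes the proof for $r\geq2$. For $r=1$, write an element of $Z^W$ as $w'+\eta_0w''$, with $w'$ and $w''$ in the span of the $\eta_T$. Applying $\beta_1$ gives $nw''=0$.
\end{proof}
Lemmas \ref{invariantgenerators} and \ref{solomon} together prove Proposition \ref{generation}.

\section{Computing the ranks}\label{sectionrank}
\subsection{The graded pieces of the filtration}
Let $Y^d\subset Z^d$ be the subspace of $\M^d$ killed by all $2n$ operators $\beta_l$ and $\eta_l$. We estimate its dimension from both sides.
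\begin{lem}\label{lower}
For $0\leq k\leq n$ we have $\dim Y^{n-k}\geq\dim U_k$.
\end{lem}
\begin{proof}
Let $\zeta=\beta_{[k]}\partial_{[n]}\in\M^{n-k}$. Its coefficients are the minors $\pm\det B_{J,[k]}$, so its annihilator in $\Rc$ is $\Ann(I_k)$. The coefficients of $\beta_l\zeta$ lie in $I_{k+1}$. Moreover $\eta_l\zeta=\pm\beta_{[k]}\eta_l\partial_{[n]}=0$. Hence $g\mapsto g\zeta$ embeds $\Ann(I_{k+1})/\Ann(I_k)$ in $Y^{n-k}$. By (\ref{gorenstein}), this quotient has the same dimension as $U_k$.
\end{proof}
For the opposite estimate, apply Lemma \ref{cramer} to the relations (\ref{etarelation}). Together with Proposition \ref{generation}, it gives
\begin{equation}\label{IZ}
I_jZ^d=\sum_{T\subset[n-j],\ |T|=d}I_j\,\eta_T\qquad\text{for all $j$ and $d$}.
\end{equation}
In particular $I_jZ^d=0$ when $j+d>n$. So there is a well-defined map
\[\mu_k:U_k\to Z^{n-k},\qquad g\mapsto g\,\eta_{[n-k]}.\]
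Its image is $I_kZ^{n-k}$. This image lies in $Y^{n-k}$, because $I_kZ^{n-k+1}=0$.
\begin{prop}\label{rank}
For $0\leq k\leq n$, the map $\mu_k$ is an isomorphism $U_k\cong Y^{n-k}$.
\end{prop}
\begin{proof}
We use induction on $k$. Put $d=n-k$ and assume that $\mu_j$ is injective for all $j<k$.

Let $w\in Y^d$, and suppose that $w\in I_jZ^d$ for some $j<k$. By (\ref{IZ}) we can write $w=\sum_Tg_T\eta_T$, where $g_T\in I_j$ and $T$ runs over the $d$-element subsets of $[n-j]$. Fix such a $T$. The set $[n-j]\setminus T$ is nonempty, and it meets every other $d$-element subset of $[n-j]$. Therefore
\[0=\eta_{[n-j]\setminus T}\,w=\pm g_T\,\eta_{[n-j]}.\]
Since $\mu_j$ is injective, $g_T\in I_{j+1}$. Thus $w\in I_{j+1}Z^d$.

Starting from $j=0$, we obtain $Y^d\subset I_kZ^d$. So $\mu_k$ maps onto $Y^d$. By Lemma \ref{lower} it is bijective.
\end{proof}
\begin{rem}
For $r=1$ and $d=1$, Proposition \ref{generation} is the equality of image and kernel in \cite[\S6]{ma} at the parameter $\frac{n+1}{n}$. Ma notes that this subspace is Lagrangian. Proposition \ref{rank} gives the analogue for higher minors: the ideal of $d\times d$ minors of $A$ has annihilator exactly $I_{n+1-d}$. Indeed, that annihilator is $\Ann(\eta_{[d]})$, which contains $I_{n+1-d}$ by (\ref{IZ}). Conversely, if $g\in I_j\setminus I_{j+1}$ with $j\leq n-d$, then $g\eta_{[n-j]}\neq0$, and so $g\eta_{[d]}\neq0$.
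\end{rem}

\subsection{A basis of the exterior algebra}
Let $\Gamma^s$ be the span of all products of $s$ of the operators $\beta_l,\eta_l$. Then
\[\M=\Gamma^0\M\supset\Gamma^1\M\supset\dots\supset\Gamma^{2n+1}\M=0.\]
$\spadesuit$ For each $k$, fix a graded $W$-stable complement $V_k$ to $\M^k\cap\Gamma^1\M$ in $\M^k$, and a homogeneous basis of $V_k$.
\begin{lem}\label{Vk}
The operator $\beta_{[k]}$ maps $V_k$ into $I_k$ and induces an isomorphism $V_k\cong U_k$.
\end{lem}
\begin{proof}
Multiplication, followed by projection to the socle of $\M^n\cong\Rc$, is a perfect pairing between $\M^k$ and $\M^{n-k}$. Each $\eta_l$ is self-adjoint up to sign. So is each $\beta_l$, because it is a derivation and $\M^{n+1}=0$. The orthogonal complement of $\M^k\cap\Gamma^1\M$ is therefore $Y^{n-k}$. By Proposition \ref{rank}, $\dim V_k=\dim U_k$.

We have $\beta_{[k]}\M^k=I_k$. We also have $\beta_{[k]}\beta_l\M^{k+1}\subset I_{k+1}$ and $\beta_{[k]}\eta_l\M^{k-1}=\eta_l\beta_{[k]}\M^{k-1}=0$. So $V_k\to U_k$ is surjective, hence bijective.
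\end{proof}
\begin{prop}\label{basisM}
The elements
\begin{equation}\label{basis}
\beta_P\eta_Tw,\qquad 0\leq k\leq n,\quad P\subset[k],\quad T\subset[n-k],
\end{equation}
where $w$ runs over the basis of $V_k$, form a basis of $\M$. Moreover
\begin{equation}\label{straighten}
\Gamma^s\M^k\subset\sum_{\substack{P\subset[k],\ T\subset[n-k]\\ |P|+|T|=s}}\beta_P\eta_TV_k+\Gamma^{s+1}\M.
\end{equation}
\end{prop}
\begin{proof}
Consider a product of $s$ operators applied to $\M^k$. Suppose it has a factor $\beta_l$ with $l>k$, or a factor $\eta_l$ with $l>n-k$. Move that factor to the right and apply (\ref{reduce}). This lowers the number of such factors. Repeating the step and using $\M^k\subset V_k+\Gamma^1\M$, we obtain (\ref{straighten}).

By descending induction on $s$, the elements (\ref{basis}) with $|P|+|T|\geq s$ span $\Gamma^s\M$. By Lemma \ref{Vk}, the total number of elements (\ref{basis}) is
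\[2^n\sum_k\dim U_k=2^n|W|=\dim\M.\qedhere\]
\end{proof}

\section{Finishing the proof of the main theorem}\label{sectionfinish}
\subsection{The cohomology of $\Kc$}
\begin{prop}\label{basisH}
The following cocycles form a basis of $H(\Kc)$:
\begin{equation}\label{cocycles}
(\beta_{[k]}w)\,\eta_T\,a_{k+1}^{\alpha_{k+1}}\cdots a_n^{\alpha_n},\qquad 0\leq k\leq n,\quad T\subset[n-k],\quad \alpha_l\geq0,
\end{equation}
where $w$ runs over the basis of $V_k$.
\end{prop}
\begin{proof}
These elements are cocycles because $\beta_{[k]}w\in\Rc$ and $\eta_T\in Z$.

By Proposition \ref{basisM}, $\Kc$ has the basis $e=a^\alpha\beta_P\eta_Tw$, where now $a^\alpha$ is an arbitrary monomial. If $w\in V_k$, attach to $e$ the pair
\[\big(\rho(e),\sigma(e)\big)=\Big(|P|+|T|-\sum_l\alpha_l,\ \ \sum_{l>k}\alpha_l\Big),\]
and order these pairs lexicographically.

If $l\leq k$, then $a_l\beta_le$ is zero or is, up to sign, a basis element with the same pair. If $l>k$, then by (\ref{straighten}) $a_l\beta_le$ is a combination of two kinds of basis elements. Those of the first kind have the same $k$ and the same $\rho$, and $\sigma$ larger by one. Those of the second kind have larger $\rho$.

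So the pairs define a decreasing filtration of $\Kc$ by subcomplexes. The complex $\Kc$ is the direct sum of the finite-dimensional subcomplexes on which the exterior degree plus the degree in the $a_l$ is constant, and the filtration is finite on each of them.

The associated graded complex is a direct sum of copies of the Koszul complexes
\[\Big(\kk[a_1,\dots,a_k]\otimes\wedge(\beta_1,\dots,\beta_k),\ \ \sum_{l\leq k}a_l\beta_l\Big).\]
There is one copy for each choice of $k$, $w$, $T$ and $\alpha_{k+1},\dots,\alpha_n$. The cohomology of each copy is one-dimensional, spanned by $\beta_{[k]}$. Thus the elements (\ref{cocycles}) give a basis of the cohomology of the associated graded complex. Since they are cocycles in $\Kc$ itself, the spectral sequence of the filtration degenerates, and they give a basis of $H(\Kc)$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{thm}\label{thm}
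The assignment $a_l\mapsto a_l$, $b_l\mapsto\eta_{n+1-l}$ defines an isomorphism of $\Rc$-algebras $\Ac\cong H(\Kc)$ when $H(\Kc)$ carries the exterior product. It also defines an isomorphism of $\Rc$-algebras $\Ac\cong\HH^*(\Rc)$ for the cup product.
\end{thm}
\begin{proof}
Both products are graded commutative on cohomology. The relations in (\ref{defA}) hold because $\sum_lB_{il}a_l=D\partial_i$ and because of (\ref{etarelation}). So we get two algebra homomorphisms.

The first is surjective by Proposition \ref{basisH}. For the second, note that $H(\Kc)$ is graded by exterior degree. By Theorem \ref{ci}(ii), the cup product of the factors of an element (\ref{cocycles}) equals that element plus terms of smaller exterior degree. Surjectivity follows by induction on the exterior degree.

Finally, Proposition \ref{basisH} and Lemma \ref{Vk} give
\[\sum_j\dim H^j(\Kc)\,\tau^j=\sum_k\dim U_k\cdot\Big(\frac{1+\tau}{1-\tau^2}\Big)^{n-k}.\]
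By Corollary \ref{upper}, both surjections are bijective.
\end{proof}
\begin{ex}\label{n=3}
Let $r=1$ and $n=3$. Then $I_0=I_1=\Rc$, $I_2=\mf$ and $I_3=\Sigma$. A basis of $\HH^*(\Rc)$ is obtained by multiplying each element in the middle column below by all monomials in the variables to its right.
\begin{center}
\begin{tabular}{c|c|c}
$k$&basis of $U_k$&variables\\ \hline
$1$&$1$&$a_2,\ a_3,\ b_2,\ b_3$\\
$2$&$x_1,\ x_2,\ x_1^2,\ x_2^2$&$a_3,\ b_3$\\
$3$&$(x_1-x_2)(x_1-x_3)(x_2-x_3)$&none
\end{tabular}
\end{center}
\end{ex}

\section{Free loop spaces}\label{sectiontop}
\subsection{Hochschild homology}
\begin{prop}\label{ring}
Suppose that $\kk$ has characteristic zero. The $\Rc$-algebra map
\[\Cc\to\Rc[u]\otimes\wedge(v),\qquad u_l\mapsto u_l,\quad\theta_i\mapsto\sum_lx_i^{r(n-l)+1}v_l\]
induces a $W$-equivariant isomorphism of algebras $H(\Cc)\cong\Jc$.
\end{prop}
\begin{proof}
Give $\mathcal F=\Rc[a]\otimes\wedge(b)$ the zero differential. The map in the statement is the graded $\Rc$-dual of the chain map $\mathcal F\to\Kc$ given by $a_l\mapsto a_l$ and $b_l\mapsto\eta_{n+1-l}$.

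By Theorem \ref{thm}, the induced map $\mathcal F\to H(\Kc)$ is surjective, and its kernel is the ideal in (\ref{defA}). Since $\Hom_\Rc(-,\Rc)$ is exact, $H(\Cc)$ maps isomorphically onto the space of functionals which vanish on this ideal. The transposes of multiplication by the generators of the ideal are the derivations (\ref{defJ}). So that space is $\Jc$.
\end{proof}

\subsection{Characters}
We return to a general field $\kk$. Grade $\Cc$ by giving $x_i$, $\theta_i$ and $u_l$ the weights $q$, $z$ and $tq^{rl-1}$. The differential preserves the power of $q$ and replaces one factor $t$ by $z$, so $H(\Cc)$ is triply graded. We write $\ch$ for graded classes in the representation ring of $W$. Put $E_d=U_{n-d}^*\otimes\Sigma$.
\begin{prop}\label{characters}
We have
\begin{gather}
\ch\,H(\Cc)=\sum_{d=0}^n\ch\,E_d\cdot\prod_{i=1}^d\frac{1+zq^{-1-r(i-1)}}{1-tq^{r(n+1-i)-1}},\label{chH}\\
\sum_{j\geq0}s^j\,\ch\big(S/(x_1^{rj+1},\dots,x_n^{rj+1})\big)=\frac{\sum_{d=0}^ns^d\,\ch\,E_d}{\prod_{i=0}^n(1-sq^{ri})}.\label{chE}
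\end{gather}
\end{prop}
\begin{proof}
Put $k=n-d$. By Proposition \ref{basisH} and Lemma \ref{Vk}, $H(\Kc)$ is the direct sum of the graded $W$-modules $U_k\otimes\wedge(\eta_1,\dots,\eta_d)\otimes\kk[a_{k+1},\dots,a_n]$. The coefficients of $\eta_i$ have degree $r(i-1)+1$, and $a_l$ is dual to $u_l$. Dualizing with (\ref{gorenstein}) gives (\ref{chH}).

Let $\Theta$ be the representation spanned by the $\theta_i$. The operator $\beta_l$ raises the degree in $x$ by $rl-1$ and lowers the exterior degree by one. So dualizing Proposition \ref{basisM}, and using Lemma \ref{Vk}, gives
\[\ch\,\Rc\cdot\sum_mz^m\,\ch\wedge^m\Theta=\sum_d\ch\,E_d\cdot\prod_{l=1}^{n-d}(1+zq^{rl-1})\prod_{i=1}^d(1+zq^{-1-r(i-1)}).\]
Substitute $z=-q^{rj+1}$ and divide by $\prod_{l=1}^n(1-q^{rl})$. On the left, $\ch\,\Rc$ becomes $\ch\,S$. The elements $x_i^{rj+1}$ form a regular sequence and span a copy of $\Theta$, so the left side becomes the character of $S/(x_1^{rj+1},\dots,x_n^{rj+1})$. On the right, the coefficient of $\ch\,E_d$ becomes
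\[\frac{\prod_{i=j-d+1}^{j-d+n}(1-q^{ri})}{\prod_{l=1}^n(1-q^{rl})}=\genfrac{[}{]}{0pt}{}{j-d+n}{n}_{q^r},\]
which is zero for $j<d$. Multiplying by $s^j$ and summing over $j$ gives (\ref{chE}), by the $q$-binomial theorem.
\end{proof}
When $r=1$ the first column of $B$ consists of ones. Then $I_1=\Rc$, and so $E_n=0$.
\begin{rem}
Setting $t=0$ in (\ref{chH}) gives the character of the superspace coinvariant ring, known from \cite{rw,mrw,bcjlr}.
\end{rem}

\subsection{Proof of Theorem \ref{top}}
The manifold $G/K$ is simply connected. By Borel's theorem \cite{borel},
\[H^*(G/K;\Q)=S^{W_K}/(f_1,\dots,f_n),\]
with $x_i$ in degree $2$. Here $S^{W_K}=\Q[g_1,\dots,g_n]$ is a polynomial ring. So the cohomology is a complete intersection generated in even degrees, and $G/K$ is formal.

Part (a) follows from Theorems \ref{loops} and \ref{thm}. For the degrees, note that $a_l\in\HH^2$ has internal degree $-2rl$, while $\eta_{n+1-l}\in\HH^1$ has internal degree $2r(n-l)$.

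Solomon's theorem \cite{solomon} states that $(S\otimes\wedge(\theta))^{W_K}=S^{W_K}\otimes\wedge(dg_1,\dots,dg_n)$. Taking invariants is exact, so $C(H^*(G/K;\Q))=\Cc^{W_K}$. Theorems \ref{loops} and \ref{ci}(i) now give
\[H^*(L(G/K);\Q)\cong H(\Cc)^{W_K},\]
where $x_i$, $\theta_i$ and $u_l$ have degrees $2$, $1$ and $2rl-2$. Part (b) follows from Proposition \ref{ring}. For part (c), take $W_K$-invariants in Proposition \ref{characters} and set $q=\tau^2$, $z=\tau$ and $t=1$.

For part (d), let $M=G/T$ and $p>n$. Since $n\geq2$ and $r\leq 2$, the field $\F_p$ satisfies our standing assumptions. As $p\nmid|W|$, the ring $H^*(M;\F_p)$ is the coinvariant algebra over $\F_p$ \cite{borel}. The space $LM$ is the homotopy pullback of the diagonal $M\to M\times M$ along itself. Its Eilenberg--Moore spectral sequence converges to $H^*(LM;\F_p)$, and its second page is $\HH_*(H^*(M;\F_p))$ \cite{smith}. By Proposition \ref{characters}, the graded dimension of this page is the same as over $\Q$. Hence
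\[\dim H^i(LM;\F_p)\leq\dim H^i(LM;\Q)\qquad\text{for all }i.\]
The groups $H_i(LM;\Z)$ are finitely generated, so the universal coefficient theorem shows that they have no $p$-torsion.\qed

\subsection{Examples}
\begin{ex}
Let $G=U(n)$ and $K=U(n_1)\times\dots\times U(n_m)$. The Hilbert series in Theorem \ref{top}(c) is $\prod_i\genfrac{[}{]}{0pt}{}{j+n_i}{n_i}_q$. By MacMahon's identity \cite{macmahon}, $E^K_d(q)=\sum q^{\maj(w)}$, summed over the words $w$ with $d$ descents in which the letter $i$ occurs $n_i$ times. So the Poincar\'e series of $L(G/K)$ is the right side of (\ref{typeA}) with permutations replaced by such words. Taking $K=T$ proves (\ref{typeA}).

For $\mathbb{CP}^{n-1}$ the series is $1/(1-\tau)$, in agreement with \cite{ziller}. For $U(3)/T$ it is
\[1+\frac{2\tau}{1-\tau}+\frac{\tau^2(1+\tau^3)}{(1-\tau)(1-\tau^4)}=1+2\tau+3\tau^2+3\tau^3+3\tau^4+4\tau^5+5\tau^6+\cdots.\]
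\end{ex}
\begin{ex}
Let $G=Sp(n)$ or $SO(2n+1)$, and $K=T$. The Hilbert series in Theorem \ref{top}(c) is $(1+q+\dots+q^{2j})^n$. By the identity of Chow and Gessel \cite{cg}, the Poincar\'e series of $L(G/T)$ is
\[\sum_{w}\tau^{2\,\mathrm{fmaj}(w)}\prod_{i=1}^{\des_B(w)}\frac{1+\tau^{3-4i}}{1-\tau^{4(n-i)+2}}.\]
Here $w$ runs over the signed permutations, $\des_B$ is the type $B$ descent number and $\mathrm{fmaj}$ is the flag major index.
\end{ex}

\begin{thebibliography}{BCJLR}
\bibitem[Bha]{bhat} S. Bhattacharya, \emph{The superspace coinvariant ring of type $B$}, preprint (2025).
\bibitem[BCJLR]{bcjlr} S. Bhattacharya, S. Corteel, Y. Jiang, J. Lentfer and B. Rhoades, \emph{The bigraded Frobenius series of the wreath product superspace coinvariant rings}, arXiv:2610.38875.
\bibitem[BhR]{br} S. Bhattacharya and B. Rhoades, \emph{Superspace coinvariants for wreath products}, arXiv:2606.30977.
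\bibitem[Bor]{borel} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. \textbf{57} (1953).
\bibitem[Bri]{briggs} B. Briggs, \emph{Matrix factorisations arising from well-generated complex reflection groups}, J. Algebra \textbf{556} (2020).
\bibitem[BuR]{bro} R.-O. Buchweitz and C. Roberts, \emph{The multiplicative structure on Hochschild cohomology of a complete intersection}, J. Pure Appl. Algebra \textbf{219} (2015).
\bibitem[BG1]{bg2} M. Burfitt and J. Grbi\'c, \emph{The cohomology of free loop spaces of rank $2$ flag manifolds}, Homology Homotopy Appl. \textbf{25} (2023).
\bibitem[BG2]{bg} M. Burfitt and J. Grbi\'c, \emph{The cohomology of free loop spaces of $SU(n+1)/T^n$}, preprint.
\bibitem[CS]{cs} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.
\bibitem[CG]{cg} C.-O. Chow and I. Gessel, \emph{On the descent numbers and major indices for the hyperoctahedral group}, Adv. in Appl. Math. \textbf{38} (2007).
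\bibitem[CJ]{cj} R. Cohen and J. Jones, \emph{A homotopy theoretic realization of string topology}, Math. Ann. \textbf{324} (2002).
\bibitem[CJY]{cjy} R. Cohen, J. Jones and J. Yan, \emph{The loop homology algebra of spheres and projective spaces}, Progr. Math. \textbf{215}, Birkh\"auser, 2004.
\bibitem[Eis]{eisenbud} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem[FMT]{fmt} Y. F\'elix, L. Menichi and J.-C. Thomas, \emph{Gerstenhaber duality in Hochschild cohomology}, J. Pure Appl. Algebra \textbf{199} (2005).
\bibitem[FTV]{ftv} Y. F\'elix, J.-C. Thomas and M. Vigu\'e-Poirrier, \emph{Rational string topology}, J. Eur. Math. Soc. \textbf{9} (2007).
\bibitem[GM]{gm} D. Gromoll and W. Meyer, \emph{Periodic geodesics on compact Riemannian manifolds}, J. Differential Geom. \textbf{3} (1969).
\bibitem[Jon]{jones} J. Jones, \emph{Cyclic homology and equivariant homology}, Invent. Math. \textbf{87} (1987).
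\bibitem[Ma]{ma} X. Ma, \emph{Rational Cherednik algebras and knot invariants: filtrations}, arXiv preprint (2024).
\bibitem[Mac]{macmahon} P. MacMahon, \emph{Combinatory analysis}, Cambridge University Press, 1915--1916.
\bibitem[MRW]{mrw} S. Murai, B. Rhoades and A. Wilson, \emph{A proof of the Fields Conjectures}, arXiv:2505.24027.
\bibitem[PS]{ps} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).
\bibitem[RW]{rw} B. Rhoades and A. Wilson, \emph{The Hilbert series of the superspace coinvariant ring}, Forum Math. Pi \textbf{12} (2024).
\bibitem[Smi]{smith} L. Smith, \emph{On the characteristic zero cohomology of the free loop space}, Amer. J. Math. \textbf{103} (1981).
\bibitem[Sol]{solomon} L. Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. \textbf{22} (1963).
\bibitem[SW]{sw} J. Swanson and N. Wallach, \emph{Harmonic differential forms for pseudo-reflection groups II. Bi-degree bounds}, Comb. Theory \textbf{3} (2023).
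\bibitem[VS]{vs} M. Vigu\'e-Poirrier and D. Sullivan, \emph{The homology theory of the closed geodesic problem}, J. Differential Geom. \textbf{11} (1976).
\bibitem[Wol]{wolff} K. Wolffhardt, \emph{The Hochschild homology of complete intersections}, Trans. Amer. Math. Soc. \textbf{171} (1972).
\bibitem[Zil]{ziller} W. Ziller, \emph{The free loop space of globally symmetric spaces}, Invent. Math. \textbf{41} (1977).
\end{thebibliography}
\end{document}
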